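# Unique factorization for belted sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgan, Ransom, Spyropoulos, Trapp and Ziegler constructed a preferred belted sum decomposition of each fully augmented link. They left open whether arbitrary prime decompositions agree with it. We determine all prime decompositions of every hyperbolic link, and of every orientable finite-volume hyperbolic 3-manifold under Adams' sum along thrice-punctured spheres. The summands are unique up to regluing along thrice-punctured spheres, with exactly one exception: certain summands made of two regular ideal octahedra can be exchanged for two summands made of one. The exception already occurs for fully augmented links, where the number of prime summands can vary by a factor of two.

## 1. Introduction

Throughout, $M$ is a connected, oriented, complete hyperbolic 3-manifold of finite volume. A *pants* is a properly embedded totally geodesic thrice-punctured sphere. Two pants *cross* if they are distinct and intersect. Two disjoint pants form a *separating pair* if their union disconnects $M$. We write $M|\mathcal S$ for $M$ cut along $\mathcal S$, and $v_8$ for the volume of the regular ideal octahedron.

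### 1.1 Sums and splittings

A separating pair cuts $M$ into two manifolds $X_1,X_2$, each with two boundary pants. Gluing the two boundary pants of $X_i$ by an orientation-reversing isometry gives a complete hyperbolic manifold $M_i$ [A]. We call $M_i$ a *closure* of $X_i$, and the glued pants its *seam*. Replacing $M$ by $M_1,M_2$ is a *splitting*. It reverses the sum operation of Adams [A, Theorem 4.5].

We treat two settings at once.

**(A) Manifolds.** Every pants is *admissible*, and every closure is allowed.

**(L) Links.** Here $M=S^3\setminus L$ comes with its meridians, and a pants is *admissible* if two of its punctures are meridians. The third puncture is then not a meridian, since a sphere meets $L$ an even number of times. So the pants is a twice-punctured disk bounded by a component of $L$, called its *belt*.

Two disjoint such disks separate exactly when they have the same belt (§2.1). They then cut $S^3$ into two balls. A closure glues the two disks on one ball by an orientation-reversing homeomorphism that fixes the belt and matches the punctures. The result is a hyperbolic link in $S^3$, determined up to half-twists along the seam. This splitting reverses Adams' *belted sum*.

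In either setting, a separating pair is admissible if both its members are, and $M$ is *prime* if it has no admissible separating pair. A *prime decomposition* is an unordered list of primes obtained from $M$ by successive splittings. Later splittings may cross earlier seams. This is the main difficulty in comparing decompositions.

### 1.2 Previous results

The best previous decomposition theorem that I know of is due to Morgan, Ransom, Spyropoulos, Trapp and Ziegler [MRSTZ]. They classify the separating pairs in the complement of a fully augmented link (FAL) and characterize the prime FALs. Their Theorem 6.1 shows that one prescribed procedure decomposes an FAL into prime FALs and copies of the Borromean rings with at most one twisted crossing circle.

At the end of their Section 6 they leave open uniqueness over all belted sum decompositions. The obstacle they identify is that an intermediate summand need not be an FAL.

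Yoshida [Y1] classified the unions of pants in a single hyperbolic 3-manifold. The blocks $B$ and $Y$ below are his $\mathbb B_1$ and $\mathbb B_2$, and the local configurations of §3 occur in his classification. The block $D$ is the one used by Costantino and Thurston [CT].

### 1.3 Results

A *system* $\mathcal S$ is a set of pairwise disjoint admissible pants. Two members are *equivalent* if they are equal or form a separating pair. Cutting $M$ along one equivalence class gives components with exactly two boundary pants each (§4.1). We call those two boundary pants *paired*. This pairs up all boundary pants of $M|\mathcal S$.

A *factor* of $\mathcal S$ is a minimal nonempty union of components of $M|\mathcal S$ that is closed under the pairing. Factors are taken up to oriented isometry preserving the pairing and, in (L), the meridians. A *closure* of a factor is obtained by gluing each pair as in §1.1. Thus two closures of one factor differ only by regluing along disjoint seams. In (L) they differ only by half-twists along those seams.

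Let $D$ be the double of the regular ideal octahedron along four alternate faces. It has four boundary pants. Let $B$ be the Whitehead link complement $W$ cut along a twice-punctured disk. Let $\mathrm{Bor}$ be the complement of the Borromean rings.

A factor is *exceptional* if it is $D$, or $D$ with two of its boundary pants glued together. In (L) we also impose the condition on meridians given in §2.2. Exceptional factors have volume $2v_8$, and $B$ has volume $v_8$.

**Theorem 1 (canonical system).** *In either setting, let $\Sigma(M)$ be the set of pants that belong to an admissible separating pair.*

*(a) Either the members of $\Sigma(M)$ are pairwise disjoint, or $M\cong\mathrm{Bor}$ and every admissible separating pair cuts $M$ into two copies of $B$.*

*(b) $M$ is prime if and only if distinct admissible pants represent distinct classes in $H_2(M,\partial M;\mathbb Z/2)$. In particular, a hyperbolic link is prime in setting (L) if and only if no component is the belt of two distinct admissible pants.*

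The *canonical factors* of $M$ are the factors of $\Sigma(M)$ when its members are disjoint, and are $B,B$ otherwise.

**Theorem 2 (all prime decompositions).** *In either setting, let $Z_1,\dots,Z_n$ be the canonical factors of $M$, and suppose that $e$ of them are exceptional. The prime decompositions of $M$ are exactly the lists obtained by choosing, independently for each $i$,*

- *any closure of $Z_i$, if $Z_i$ is not exceptional;*
- *either any prime closure of $Z_i$, or any two closures of $B$, if $Z_i$ is exceptional.*

*Every exceptional $Z_i$ has a prime closure. Hence the possible numbers of prime summands are exactly $n,n+1,\dots,n+e$.*

The freedom to choose closures cannot be removed, since it is part of the definition of a splitting.

For FALs the canonical factors can be read from the diagram. This answers the question left open in [MRSTZ].

**Theorem 3 (fully augmented links).** *Let $\mathcal A$ be a hyperbolic FAL with at least three crossing circles. Suppose that its decomposition in [MRSTZ] has $p$ summands with at least three crossing circles and $q$ summands with two. Suppose that $f$ of these $q$ contain a flat crossing circle of $\mathcal A$ that bounds only one crossing disk in $S^3\setminus\mathcal A$.*

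*In either setting, every prime decomposition consists of the following, even if it passes through non-FALs:*

- *the $p$ large summands, up to regluing along their seams;*
- *$j$ closures of $D$ and $2(q-j)$ closures of $B$, for some $0\le j\le q-f$.*

*Every such $j$ occurs. The numbers $p,q,f$ depend only on the complement of $\mathcal A$. For each $k\ge2$ there is an FAL with prime decompositions of every length from $k$ to $2k$.*

Finally we determine all additive invariants. A *mutation* cuts a manifold along one pants and reglues it by an orientation-reversing isometry. A *mutation class* is a class of the equivalence relation that mutations generate. Let $\mathcal K$ be the abelian group generated by the oriented isometry types $[M]$, with a relation $[M]=[M_1]+[M_2]$ for each splitting in setting (A).

**Theorem 4.** *The group $\mathcal K$ is free abelian. A basis is given by one representative of each mutation class that consists entirely of primes. The only mutation class containing both prime and non-prime manifolds is that of $\mathrm{Bor}$, and $[\mathrm{Bor}]=2[W]$.*

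The main step is an exchange property, Proposition 4.4. It brings an arbitrary separating pair into a given system while controlling the factors.

## 2. Preliminaries

### 2.1 Standard facts

A pants is the double of an ideal triangle. Each bijection between the punctures of two pants is induced by a unique orientation-reversing isometry.

A pants contains exactly six properly embedded simple geodesics. Three *n-arcs* join distinct punctures and cut it into two ideal triangles. Three *s-arcs* join a puncture to itself, and each cuts it into two once-punctured monogons. Any two s-arcs meet, and each s-arc meets the n-arc joining the other two punctures. The two n-arcs at a puncture divide its horocycles into equal halves.

Disjoint pants meet a small cusp torus in parallel simple closed Euclidean geodesics. A separating surface has an even number of punctures on each cusp. Hence a single pants never separates $M$. It follows that two disjoint pants form a separating pair exactly when they are homologous mod 2, so equivalence is transitive.

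In (L), a pants disjoint from a disk with belt $C$ can only have longitudinal punctures on $C$. By parity on that cusp, the two disks of an admissible separating pair have the same belt. Conversely, two disjoint disks with the same belt form a sphere, so they separate.

We use two published results.

**Miyamoto's inequality** ([Mi]; see also [Y2, Theorem 2.6]). *A finite-volume hyperbolic 3-manifold $X$ with totally geodesic, possibly cusped, boundary satisfies $\operatorname{vol}X\ge\frac{v_8}{2}|\chi(\partial X)|$.*

Thus a system has at most $\operatorname{vol}(M)/v_8$ members. Also, each manifold produced by a splitting has volume at least $v_8$, so every sequence of splittings terminates.

**Yoshida's intersection theorem** [Y1, Proposition 3.1]. *Two distinct pants in an orientable hyperbolic 3-manifold meet in at most two geodesics, and none of these is an s-arc in both.*

This second result is needed only for Theorem 1(b).

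### 2.2 The blocks

Colour the faces of the regular ideal octahedron $O$ alternately black and white. Number the black faces $b_1,\dots,b_4$, and let $v_{ij}$ be the ideal vertex common to $b_i$ and $b_j$. Each white face is adjacent to three black faces. All dihedral angles are right angles.

The block $D$ is the double of $O$ along its white faces. The face $b_i$ doubles to a boundary pants $P_i$, whose n-arcs are the edges of $b_i$. The vertex $v_{ij}$ gives the unique annular cusp $A_{ij}$ joining $P_i$ to $P_j$.

When $D$ is a factor, we label it so that the pairs are $\{P_1,P_2\}$ and $\{P_3,P_4\}$. In the other exceptional factors, $P_3$ is glued to $P_4$. **In (L), an exceptional factor is required to have meridians as the cores of $A_{13},A_{14},A_{23},A_{24}$.**

Every permutation of the indices is induced by an isometry of $O$, and hence of $D$. Let $\rho=(12)$ and $\tau=(34)$. Both are reflections.

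The mirror of $\tau$ in $O$ is a quadrilateral with ideal vertices $v_{12},v_{34}$ and two right angles. Its sides are altitudes of $b_1$, of $b_2$, and of the two white faces at $v_{34}$. So $Q=\operatorname{Fix}(\tau)\subset D$ is a once-punctured ideal bigon of area $2\pi$. It meets $P_1$ and $P_2$ orthogonally in their s-arcs at $A_{12}$, and it separates $P_3$ from $P_4$.

The surface $R=\operatorname{Fix}(\rho)$ has the same description with $\{1,2\}$ and $\{3,4\}$ exchanged. The surfaces $Q$ and $R$ meet orthogonally along the two copies of the diagonal $v_{12}v_{34}$.

The *flat* gluing of $P_1$ to $P_2$ is $\rho|_{P_1}$. It matches the two ends of $A_{12}$ and matches $A_{1k}$ with $A_{2k}$ for $k=3,4$. This description is invariant under isometries of $D$. The flat gluing folds the two sides of $Q$ together and produces a pants.

There is one other gluing that matches the two ends of $A_{12}$, the *twisted* gluing. It differs from the flat one by a half-turn reversing the s-arc, so it turns $Q$ into a non-orientable surface. Flat and twisted gluings of $P_3$ to $P_4$ are defined in the same way, using $\tau$ and $R$.

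In the standard polyhedral decomposition of FALs ([P]; [MRSTZ, §2]), an FAL with two crossing circles, cut along both crossing disks, is $D$. Flat and twisted crossing circles correspond to flat and twisted gluings. In particular, $\mathrm{Bor}$ is $D$ with both pairs glued flat.

Let $Y$ be $D$ with $P_1$ glued flat to $P_2$, so that $\partial Y=P_3\sqcup P_4$. It contains two pants:

- $S_0$, the image of $P_1$ and $P_2$;
- $F_0$, the image of $Q$, which we call the *middle pants*.

Their intersection is one geodesic, an s-arc of $S_0$ and an n-arc of $F_0$. The other two n-arcs of $F_0$ are the two diagonals.

The middle pants cuts $Y$ into two halves exchanged by $\tau$. Each half is $B$: this is the splitting of the Borromean rings into two Whitehead links in [A] and [MRSTZ, Lemma 5.1]. Exchanging the two copies of $O$ reverses the orientation of each half, so no choice of orientation is involved.

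The block $B$ has three annular cusps. One joins its two boundary pants, and each of the others joins a boundary pants to itself. In (L), if both boundary pants are admissible, the first cusp must be the belt and the others must be meridional. So the meridians of $B$ are determined.

**Lemma 2.1.** *There is no pants in the interior of $B$ or of $D$.*

*Proof.* Cutting along such a pants and applying Miyamoto's inequality would give $\operatorname{vol}B\ge2v_8$ or $\operatorname{vol}D\ge3v_8$. ∎

## 3. Crossing a separating pair

The first lemma describes Yoshida's configuration of type $B_2$. We include a proof because we need the precise embedding statement. The use of disjoint lifts to force orthogonality, here and in Lemma 3.2, follows [Y1].

**Lemma 3.1.** *Suppose that pants $S,F\subset M$ meet in a single geodesic $g$, which is an s-arc of $S$ and an n-arc of $F$. Then there is a local isometry $\varphi:Y\to M$ carrying $S_0$ to $S$ and $F_0$ to $F$. Either $\varphi$ is an embedding, or it presents $M$ as a closure of $Y$. In particular, $S$ and $F$ are orthogonal.*

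*If $S$ and $F$ are admissible, then so are $\varphi(P_3)$ and $\varphi(P_4)$. In (L), the cusps $A_{13},A_{14},A_{23},A_{24}$ are then meridional.*

*Proof.* Write $M=\mathbb H^3/\Gamma$ in the upper half-space model.

*Step 1: the configuration is rigid.* Normalize so that a lift $\tilde S$ of $S$ is the vertical plane over $\mathbb R$. Arrange that one monogon of $S|g$ lifts to the region above the geodesics $(m,m+1)$, $m\in\mathbb Z$, with deck transformation $t(z)=z+1$. Then $(\infty,0,\frac12)$ is a lift of one of the two ideal triangles of $S$.

Let $H$ be the lift of $F$ through the geodesic $(0,1)$. It is a hemisphere of radius at least $\frac12$. It is disjoint from $tH$, so its radius is exactly $\frac12$.

In the coordinate $w=1/z$, the planes $H$ and $t^{-1}H$ lie over the lines $\operatorname{Re}w=1$ and $\operatorname{Re}w=-1$. Their peripheral subgroups at $z=0$ are generated by primitive parallel elements of the cusp lattice. They therefore have a common generator $w\mapsto w+i\ell$, with $\ell>0$.

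Since $g$ is an n-arc of $F$, the two lifted triangles of $H$ adjacent to $(0,1)$ have third vertices $1/(1\pm i\ell/2)$. Those of $t^{-1}H$ adjacent to $(-1,0)$ have third vertices $1/(-1\pm i\ell/2)$. The translation $t$ carries the second pair to the first. Comparing real parts gives
$$1-\frac1{1+\ell^2/4}=\frac1{1+\ell^2/4}.$$
Hence $\ell=2$, and $(0,1,\frac{1+i}2)$ is a lifted triangle of $F$.

The group of a pants is determined by one lifted triangle. So the group
$$G=\langle\operatorname{Stab}_\Gamma\tilde S,\ \operatorname{Stab}_\Gamma H\rangle$$
and the set $K=G(\tilde S\cup H)$ do not depend on $M$. By van Kampen's theorem, $K$ is a component of the preimage of $S\cup F$, and $G$ is its stabilizer in $\Gamma$.

*Step 2: the convex hull of $K$.* Apply Step 1 to $S_0,F_0\subset\mathrm{Bor}$. Let $\tilde Y$ be the closure of the component of the preimage of $\operatorname{int}Y$ that contains $K$. It is convex, bounded by disjoint planes, and tiled by copies of $O$.

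In each tile, the preimage of $S_0\cup F_0$ is the union of $b_1$, $b_2$ and the mirror of $\tau$. This union is connected, meets every white face, and accumulates at all six ideal vertices. Hence the preimage of $S_0\cup F_0$ in $\tilde Y$ is connected, so it equals $K$, and its closed convex hull is $\tilde Y$. It follows that $Y=\tilde Y/G$.

For general $M$, the inclusion $G\subset\Gamma$ now defines $\varphi$.

*Step 3: the interior embeds.* Let $\gamma\in\Gamma\setminus G$. Each plane of $\gamma K$ misses the connected set $K$, so it misses the interior of the hull $\tilde Y$. The connected set $\gamma K$ therefore lies in one component of $\mathbb H^3\setminus\operatorname{int}\tilde Y$. That component is a closed half-space, so it also contains $\gamma\tilde Y$. Thus
$$\gamma\tilde Y\cap\operatorname{int}\tilde Y=\emptyset .$$

So $\varphi$ can identify only boundary points. Moreover, any two boundary planes of translates of $\tilde Y$ are disjoint or equal. Hence $P_3$ and $P_4$ cover embedded surfaces in $M$, and these surfaces are disjoint or equal. Both coverings have degree one, because $\chi(P_i)=-1$. If the images are disjoint, $\varphi$ is an embedding. If they are equal, $M$ is a closure of $Y$.

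*Step 4: admissibility in (L).* The pants $F$ has two parallel punctures on the cusp $A_{12}$. At least one is a meridian, so both are. The puncture of $S$ on that cusp is transverse to them. So the other two punctures of $S$ are meridians. These are the cores of $A_{13}\cup A_{23}$ and $A_{14}\cup A_{24}$. Thus each of $P_3,P_4$ has two meridional punctures. ∎

From now on we suppress $\varphi$ from the notation.

**Lemma 3.2.** *Suppose that a pants $S$ crosses a member of a separating pair $\{F_1,F_2\}$. After relabelling the pair, one of the following holds.*

1. ***Single crossing.*** *$S\cap F_2=\emptyset$, and $S\cap F_1$ is one geodesic, an s-arc of $S$ and an n-arc of $F_1$.*
2. ***Triple crossing.*** *$S\cap(F_1\cup F_2)$ consists of the three n-arcs of $S$. Two are n-arcs of $F_1$, and the third is an s-arc of $F_2$.*

*In both cases all the intersections are orthogonal.*

*Proof.* The two sides of $F_1\cup F_2$ give a checkerboard colouring of $S$. So the geodesics of $S\cap(F_1\cup F_2)$ have an even number of ends at each puncture of $S$. By §2.1 they consist of one s-arc of $S$, or of all three n-arcs.

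Fix one side $X$. Its annular cusps define a perfect matching of the six punctures of $F_1\cup F_2$. An ideal corner of $S\cap X$ runs straight across one of these annuli. So the two geodesic ends at that corner lie in matched punctures.

If the intersection is one s-arc of $S$, then $S\cap X$ is a once-punctured monogon. The ends of its side lie in matched, hence distinct, punctures. This is case 1, and Lemma 3.1 gives orthogonality.

Otherwise $S\cap X$ is an ideal triangle. Two of its sides lie on the same pants, say $F_1$. So two punctures $f_1,f_2$ of $F_1$ are matched, and the third puncture $f_3$ is matched with a puncture $f'$ of $F_2$. This is the only match between $F_1$ and $F_2$.

If all three sides lay on $F_1$, all their ends would lie in $f_1,f_2$. But only three simple geodesics have their ends there, and two of them intersect. So the third side lies on $F_2$, and both its corners use the match between $f_3$ and $f'$. This side is an s-arc at $f'$. The other two sides join $f_3$ to $f_1$ and to $f_2$. This is case 2.

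To see orthogonality, lift the triangle to $(0,1,\infty)$. The lifts of $F_1\cup F_2$ through its sides are pairwise disjoint. Their boundaries are therefore two parallel lines through $0$ and $1$, and a circle tangent to them at these points. So the lines and the circle are perpendicular to $\mathbb R$. ∎

**Lemma 3.3.** *Suppose that $S$ crosses $\{F_1,F_2\}$ triply. Then $M\cong\mathrm{Bor}$, and $\{F_1,F_2\}$ cuts $M$ into two copies of $B$. There is also a separating pair $\{S,P\}$ that cuts $M$ into two copies of $B$. If $S,F_1,F_2$ are admissible, so is $P$.*

*Proof.* Label the pair as in Lemma 3.2. Apply Lemma 3.1 with $F_2$ in the role of $S_0$ and $S$ in the role of $F_0$.

The pants $F_1$ meets $F_0$ orthogonally along the two diagonals, as does $R$. So $F_1$ contains the image of $R$. The interior of $R$ embeds, and both surfaces have area $2\pi$. Hence $F_1$ equals the image of $R$.

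Since $F_1$ has no boundary, the two sides of $R$ must be identified. So $P_3$ and $P_4$ have a common image $P$, and the gluing matches their s-arcs at $A_{34}$. It is therefore flat or twisted. It is flat because $F_1$ is orientable. Thus $M\cong\mathrm{Bor}$, and $\{S,P\}=\{F_0,P\}$ cuts it into two copies of $B$.

The symmetry $(13)(24)$ of $D$ descends to $\mathrm{Bor}$ and carries $\{F_0,P\}$ to $\{F_1,F_2\}$. Admissibility of $P$ follows from Lemma 3.1. ∎

## 4. Systems and the exchange property

### 4.1 Splitting inside a system

The bookkeeping here is the familiar decomposition of a bridgeless graph along its 2-edge cuts, applied to the dual graph of a system.

Let $\mathcal C$ be an equivalence class of a system $\mathcal S$. Its dual graph is connected and has no bridge, and removing any two edges disconnects it. Such a graph is a cycle. Indeed, it contains a cycle, and deleting one edge off that cycle and then one edge on it would leave the graph connected. So each component of $M|\mathcal C$ has two boundary pants, as claimed in §1.3.

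In (L), a class consists of all members with a given belt, and the paired sides are those that face each other around the belt. In that setting every factor is connected.

If $\mathcal S$ contains no separating pair, the two sides of each member are paired with each other. There is then one factor, and $M$ is a closure of it.

**Definition.** A system $\mathcal S$ is *saturated* if it contains every admissible separating pair that is crossed by no member of $\mathcal S$.

**Lemma 4.1.** *Split $M$ along $\{F_1,F_2\}\subset\mathcal S$ into closures $M_1,M_2$ of $X_1,X_2$. Let $\mathcal S_i$ consist of the seam of $M_i$ and the members of $\mathcal S$ in $\operatorname{int}X_i$. Then the factors of $\mathcal S$ are those of $\mathcal S_1$ together with those of $\mathcal S_2$. If $\mathcal S$ is saturated, so are $\mathcal S_1$ and $\mathcal S_2$.*

*Proof.* Identify the seam of $M_1$ with $F_1$. A pants in $X_1$ is admissible in $M_1$ exactly when it is admissible in $M$. Indeed, in (L) the core of the belt annulus is a longitude in both links, and the other cusps of $X_1$ keep their meridians.

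Since $X_2$ is connected, inserting it at the seam does not change connectivity. Hence:

$(*)$ Two disjoint pants, each equal to the seam or contained in $\operatorname{int}X_1$, separate $M_1$ if and only if they separate $M$.

The same statements hold for $M_2$. The assertion about saturation follows at once.

Let $\mathcal C$ be the class of $F_1$. Suppose that members $T\subset\operatorname{int}X_1$ and $T'\subset\operatorname{int}X_2$ are equivalent. Every loop in $X_1$ then meets $T$ an even number of times. So $T$ separates $X_1$, and $T\in\mathcal C$ by $(*)$.

Thus each class other than $\mathcal C$ lies in a single $X_i$. By $(*)$ it is a class of $\mathcal S_i$. Its pairing is unchanged, again because the other side is connected.

The cycle of components of $M|\mathcal C$ is divided into two cycles with the same components, so those pairs are also unchanged. Therefore
$$M|\mathcal S=M_1|\mathcal S_1\ \sqcup\ M_2|\mathcal S_2$$
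with the same pairing. ∎

**Lemma 4.2.** *Suppose that every class of $\mathcal S$ has at least two members. Then any list consisting of one closure of each factor can be obtained from $M$ by splittings.*

*Proof.* Apply Lemma 4.1 until no system contains a separating pair. Every class then consists of one seam. Each of these one-element classes was created by a splitting, at which its two sides were paired and could be glued in any allowed way. That seam was never cut again. Choose the prescribed gluing at each such step. ∎

### 4.2 Changing the system

A *trade* on a list of factors replaces one exceptional factor by two copies of $B$.

**Lemma 4.3 (flip).** *Let $\mathcal S$ be saturated. Let $\{F,F'\}$ be an admissible separating pair that no member of $\mathcal S$ crosses triply, and suppose that $S\in\mathcal S$ crosses $F$. Let $Y$ be given by Lemma 3.1, with $S_0=S$ and $F_0=F$.*

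*(a) No member of $\mathcal S$ other than $S$ meets $\operatorname{int}Y$. If $P_3\ne P_4$ in $M$, both belong to $\mathcal S$.*

*(b) The set $\mathcal S'=(\mathcal S\setminus\{S\})\cup\{F,P_3,P_4\}$ is a saturated system. Its factors are obtained from those of $\mathcal S$ by one trade.*

*Proof.* (a) The pair $\{F,P_3\}$ is separating, because it bounds a half of $Y$. Suppose that $T\in\mathcal S$ crosses $P_3$. Then $T\neq S$. By hypothesis, $T$ meets $F$ in at most one geodesic. So Lemma 3.2, applied to $\{F,P_3\}$, shows that $T$ meets $P_3$ orthogonally along an n-arc of $P_3$.

That arc is an edge of $b_3$, so $T$ contains the adjacent white face. Every white face has an edge on $b_1$ or $b_2$. Hence $T$ meets $S$, which is impossible in a system. The same argument applies to $P_4$.

Any member other than $S$ that meets $\operatorname{int}Y$ must therefore lie in $\operatorname{int}D$, contrary to Lemma 2.1. If $P_3\ne P_4$, they form an admissible separating pair that no member crosses, so they belong to $\mathcal S$.

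(b) By (a) and Lemma 3.1, $\mathcal S'$ is a system. Let $\{T,T'\}$ be an admissible separating pair crossed by no member of $\mathcal S'$. By Lemma 2.1, each of $T,T'$ is equal to $F$ or is disjoint from $\operatorname{int}Y$.

If neither is $F$, no member of $\mathcal S$ crosses the pair, so it lies in $\mathcal S\setminus\{S\}$. If $T=F$, then either $T'=P_3$, or $\{P_3,T'\}$ is an admissible separating pair crossed by no member of $\mathcal S$. In both cases $T'\in\mathcal S'$. So $\mathcal S'$ is saturated.

To compare factors, first suppose that $P_3=P_4=P$. Then $M$ is a closure of $Y$, and $\mathcal S$ is $\{S\}$ or $\{S,P\}$. In both cases it has a single factor, which is exceptional. The condition on meridians holds by Lemma 3.1. The system $\mathcal S'=\{F,P\}$ has factors $B,B$.

If $P_3\ne P_4$, split both systems along $\{P_3,P_4\}$, using the same gluings. On the side outside $Y$ the two systems agree. On the side $Y$ they are $\{S,P\}$ and $\{F,P\}$, where $P$ is the seam. Lemma 4.1 completes the proof. ∎

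**Proposition 4.4 (exchange).** *Let $\mathcal S$ be saturated, and let $\{F_1,F_2\}$ be any admissible separating pair. There is a saturated system containing $\{F_1,F_2\}$ whose factors are obtained from those of $\mathcal S$ by at most two trades.*

*If $\mathcal S$ contains no separating pair, then some flip applies to $\mathcal S$ itself. In particular, its single factor is exceptional.*

*Proof.* *Case 1: no member of $\mathcal S$ crosses the pair triply.* If the pair is not crossed at all, it lies in $\mathcal S$.

Otherwise, label it so that $F_1$ is crossed, and flip to bring $F_1$ into the system. No member of the new system crosses $F_1$, so none crosses the pair triply. If $F_2$ is now uncrossed, it belongs to the system by saturation. If it is crossed, flip again. The member removed in this second flip crosses $F_2$, so it is not $F_1$.

*Case 2: some $S\in\mathcal S$ crosses the pair triply.* Take the admissible separating pair $\{S,P\}$ of Lemma 3.3. No member of $\mathcal S$ crosses $S$, so Case 1 applies to this pair. It gives a saturated system containing $\{S,P\}$. By Lemma 2.1 that system equals $\{S,P\}$, and its factors are $B,B$.

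By Lemmas 3.3 and 2.1, the system $\{F_1,F_2\}$ is also saturated with factors $B,B$. It is the required system.

If $\mathcal S$ contains no separating pair, then in both cases the procedure begins with a flip of $\mathcal S$. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** (a) Suppose that $S,F\in\Sigma(M)$ cross. Choose admissible separating pairs $\{S,S'\}$ and $\{F,F'\}$. If $S$ crosses $\{F,F'\}$ singly, then $S\cap F$ is an s-arc of $S$. If $F$ crosses $\{S,S'\}$ singly, then $S\cap F$ is an n-arc of $S$. So at least one of the two crossings is triple.

By Lemma 3.3, $M\cong\mathrm{Bor}$, and some admissible separating pair cuts it into two copies of $B$. This pair is a saturated system by Lemma 2.1, and its factors admit no trade. By Proposition 4.4, every admissible separating pair lies in a system with factors $B,B$. Such a system has only two members, which proves (a).

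(b) The two members of a separating pair are homologous mod 2. Conversely, let $S\ne F$ be homologous mod 2. It suffices to show that they are disjoint.

A loop on $S$ can be pushed off $S$, so it meets $F$ an even number of times. Hence $S\cap F$ has an even number of ends at each puncture of $S$. The same holds on $F$. If $S\cap F$ is nonempty, it therefore consists of three geodesics, or of one geodesic that is an s-arc in both. Yoshida's intersection theorem excludes both possibilities.

In (L), an admissible pants has odd intersection with the meridian of its belt and with no other meridian. So two of them are homologous mod 2 exactly when they have the same belt. ∎

**Proof of Theorem 2.** Let $\Sigma=\Sigma(M)$ if its members are disjoint. Otherwise let $\Sigma$ be any one admissible separating pair. Then $\Sigma$ is saturated, each of its classes has at least two members, and its factors are $Z_1,\dots,Z_n$.

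*Every prime decomposition has the stated form.* Follow any sequence of splittings of $M$. We equip each manifold that occurs with a saturated system, starting with $\Sigma$. Before each splitting, use Proposition 4.4 to bring the relevant pair into the system. Then use Lemma 4.1 to obtain saturated systems on the two new manifolds.

At every stage, the combined list of factors is obtained from $Z_1,\dots,Z_n$ by trades. At the end every manifold is prime, so its system contains no separating pair, and it is a closure of its single factor. Since $B$ is not exceptional, each $Z_i$ has either survived or been replaced by $B,B$.

*Closures of $B$ and of non-exceptional $Z_i$ are prime.* By Lemmas 4.1 and 4.2, the seams of any closure of $Z_i$ form a saturated system with the single factor $Z_i$. By Lemma 2.1, the same holds for $B$. These systems contain no separating pair. If the closure were not prime, Proposition 4.4 would make the factor exceptional.

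*An exceptional $Z_i$ has a prime closure.* Glue each boundary pair of $Z_i$ by a twisted gluing. This is allowed in both settings. The result $N$ is a closure of $D$. The two glued pants form a system with no separating pair, which is saturated by Lemma 2.1.

Suppose that $N$ is not prime. By Proposition 4.4, a flip applies to this system. By Lemma 4.3(a), the block $D$ of the flip is the complement of the system. So one of the two gluings is flat and has an admissible middle pants.

This can only be a gluing already present in $Z_i$. Then $Z_i$ is a copy of $Y$, and its middle pants forms an admissible separating pair in $M$ with a boundary pants of $Z_i$. So a member of $\Sigma(M)$ lies in the interior of a canonical factor, a contradiction.

*Every stated list occurs.* By Lemma 4.2 we can split $M$ into arbitrary closures of the $Z_i$. It remains to replace an exceptional $Z_i$ by any two closures of $B$.

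Choose a closure of $Z_i$ in which $P_1$ is glued flat to $P_2$. This is a closure of $Y$. In (L), the two punctures of $F_0$ on the belt $A_{12}$ each meet its longitude once. Full twists along the seam change the meridian by arbitrary multiples of the longitude. We may therefore choose the closure so that these punctures are meridians.

Now $\{F_0,P_3\}$ is an admissible separating pair with sides $B,B$. Splitting along it gives any two closures of $B$. ∎

## 6. Fully augmented links

In an FAL complement, a *crossing disk* is a pants with one longitudinal puncture on a crossing circle and two meridional punctures on knot circles. A *singly-separated disk* has one longitudinal puncture on a crossing circle and two meridional punctures on another crossing circle. Both kinds are admissible in (L).

Let $\mathcal A$ have at least three crossing circles, and put $M=S^3\setminus\mathcal A$. Let $\mathcal T$ be the set of all crossing disks. Let $\mathcal T_0\subset\mathcal T$ consist of those whose crossing circle bounds more than one crossing disk. We use the following results of [MRSTZ].

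1. Distinct crossing disks are disjoint (Lemma 6.1).
2. Two disjoint pants separate $M$ exactly when each is a crossing disk or a singly-separated disk and they have the same belt (Theorem 4.1).
3. Cutting along $\mathcal T_0$ and closing with flat crossing circles produces FALs. The members of $\mathcal T$ supply exactly one crossing disk for each crossing circle of each summand (Lemma 4.5 and the proof of Theorem 6.1).

The decomposition in (3) is the one meant in Theorem 3.

**Proof of Theorem 3.** By (2), $\Sigma(M)$ is the same in both settings. Since $|\mathcal T|\ge3$, Miyamoto's inequality gives $\operatorname{vol}M\ge3v_8$. So $M$ is not a closure of $Y$, and there are no triple crossings.

A singly-separated disk has meridional punctures on a crossing circle, so it crosses a member of $\mathcal T$. By (1) and (2), $\mathcal T$ is therefore a saturated system.

Let $F\in\Sigma(M)$ be singly-separated. By Lemma 4.3(a), it is the middle pants of an embedded copy of $Y$. The boundary of $Y$ is a separating pair in $\mathcal T$, so it lies in $\mathcal T_0$. The only crossing disk meeting $\operatorname{int}Y$ is $S_0$. The belt of $S_0$ is the cusp $A_{12}$, which lies entirely in $Y$, so it bounds no other crossing disk.

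Thus $Y$ is one of the $f$ components of $M|\mathcal T_0$ described in the theorem. Conversely, each of those components is a copy of $Y$, and its middle pants lies in $\Sigma(M)$. A crossing disk that forms a separating pair with such a middle pants is homologous to a boundary pants of $Y$, so it lies in $\mathcal T_0$.

It follows that $\Sigma(M)$ consists of $\mathcal T_0$ and these $f$ middle pants. The canonical factors are:

- the $p$ components of $M|\mathcal T_0$ that give the large summands;
- $2f$ copies of $B$;
- $q-f$ components, each equal to $D$ or to $D$ with one twisted gluing.

Those of the first kind have volume at least $3v_8$ by Miyamoto's inequality, so they are not exceptional. Those of the last kind are exceptional in both settings, because knot circles puncture crossing disks in meridians.

Theorem 2 now gives the list of prime decompositions. The three kinds of factor are distinguished by volume. By Mostow–Prasad rigidity, $p,q,f$ therefore depend only on $M$.

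For the last assertion, take the circle packing formed by two parallel lines and a row of $k+1$ equal circles between them. Each circle is tangent to both lines and to its neighbours. Mark the tangency at infinity and the $k$ tangencies between consecutive circles.

Every interstice is a triangle with exactly one marked vertex. So these data define a hyperbolic FAL with one crossing circle for each marked point [P, Lemma 2.4]. Make the crossing circle at infinity flat and the other $k$ twisted.

By [MRSTZ, Corollary 3.2], the additional crossing disks correspond to triples of mutually tangent circles that bound no interstice and have exactly one marked tangency. Here these triples consist of the two lines and one of the $k-1$ inner circles. Hence the flat crossing circle bounds $k$ crossing disks, and each twisted one bounds one.

So $p=f=0$ and $q=k$. The lengths of the prime decompositions are exactly $k,\dots,2k$. ∎

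**Example.** For $k=2$ the link consists of two tangles $T_1,T_2$ joined in a cycle inside one flat belt. Each tangle contains a twisted crossing circle.

Closing $T_1$ and $T_2$ separately gives two once-twisted Borromean rings. Their complements split into four Whitehead link complements.

Now insert a cancelling pair of crossings $\sigma,\sigma^{-1}$ between the tangles, and close $T_1\sigma$ and $\sigma^{-1}T_2$ instead. This gives two fully twisted Borromean rings, which are prime [MRSTZ, Lemma 5.1].

So one FAL complement is a belted sum of two primes and also of four, even with Adams' original diagrammatic definition. Since $e\le n$ in Theorem 2, the ratio two is the largest possible.

## 7. Additive invariants

**Proof of Theorem 4.** We work in setting (A).

*Mutants are equal in $\mathcal K$.* Let $M$ and $M'$ be two closures of $X=M|S$. Glue two copies of $X$ in a cycle. The resulting manifold splits into $M,M$ and also into $M,M'$. Hence $[M]=[M']$.

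*Only one mutation class is mixed.* A class containing both prime and non-prime manifolds contains a prime $N$ and a non-prime $N'$ that differ by one mutation, along a pants $S$. A separating pair of $N'$ not crossed by the seam would give a separating pair of $N$. So the seam alone is a saturated system in $N'$. By Proposition 4.4, $N|S$ is exceptional. Thus $N$ is a closure of $D$, and it lies in the mutation class of $\mathrm{Bor}$.

That class is mixed. It contains the prime complement of the fully twisted Borromean rings, while $\mathrm{Bor}$ splits into $W,W$.

*Freeness.* Let $\mathcal F$ be the free abelian group on the mutation classes that consist entirely of primes. The class $\omega$ of $W$ is one of them, since its members have volume $v_8$.

For a prime $N$, put $\psi(N)=2\omega$ if $N$ lies in the class of $\mathrm{Bor}$. Otherwise let $\psi(N)\in\mathcal F$ be the class of $N$. For general $M$, let $\psi(M)$ be the sum of $\psi$ over a prime decomposition.

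This sum is independent of the decomposition, by Theorem 2. Indeed, all closures of one factor lie in one mutation class, and an exceptional factor contributes $2\omega$ under either alternative.

Prime decompositions of the two summands of a splitting combine to give a prime decomposition of $M$. So $\psi$ is additive and defines a homomorphism $\mathcal K\to\mathcal F$.

Sending a class to any of its representatives defines a homomorphism $\mathcal F\to\mathcal K$, by the first step. The two homomorphisms are inverse, because primes generate $\mathcal K$ and $[\mathrm{Bor}]=2[W]$. ∎
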